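# On the Capacity of the Parallel Broadcast Channel with a Common Message

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parallel broadcast channel connects one transmitter to $K$ receivers through independent subchannels. Each subchannel is degraded, but the ranking of the receivers may change from one subchannel to the next. The transmitter has a private message for each receiver and a common message for all of them. The capacity region has been known for two receivers since 1980, and for more receivers only in special cases. We determine it for any number of receivers and subchannels in three scenarios: (i) discrete memoryless subchannels, (ii) Gaussian subchannels, and (iii) ergodic Gaussian fading known to all terminals. In each scenario, superposition coding is optimal when every layer is indexed by the common message. The converse resembles the recursion of Rini and Shamai for the "carbon copy onto dirty paper" channel: once the common message is fixed, the private messages act as dirt, which a nested genie uncovers one receiver at a time. We also show that decoding the common message first, which is optimal for two Gaussian receivers, is strictly suboptimal for three.

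## Introduction

The product of degraded broadcast channels models a downlink whose quality varies over frequency or time. One receiver may be the strongest on one subchannel and the weakest on another, so the channel as a whole is not degraded.

With private messages only, it is optimal to code separately on each subchannel. With a common message only, one must code across subchannels. For two receivers, El Gamal [3] found the optimal tradeoff between the two kinds of message. The Gaussian problem with more than two receivers is among the open problems of [4, Ch. 9].

In the following, we solve this problem for any number of receivers.

#### Related Results

The region without a common message was studied by Hughes-Hartogs [5] and Poltyrev [6]. Tse [7] and Li and Goldsmith [8] give the optimal Gaussian power allocation for any number of receivers.

For two receivers and a common message, Jindal and Goldsmith [9] study the power allocation and propose a scheme for the multi-antenna channel. Geng and Nair [10] prove that this scheme is optimal.

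For more receivers, the closest result known to us is that of Gohary and Davidson [11]. They prove that Gaussian superposition coding is optimal for a model with three receivers and two subchannels. Certain channels with one common and one private message are solved in [12], [13]. Networks of noiseless links with three receivers, or with symmetric parameters, are solved in [14], [15].

Our converse has an analogue in a different problem. In the "Carbon Copy onto Dirty Paper" (CCDP) channel [2], one message is sent to many receivers, each affected by its own additive state. Rini and Shamai [1] bound the output entropies given the message through a recursion with nested side information. Our recursion is similar, with the private messages in the place of the states.

#### Contributions

We characterize the capacity region of the following models.

**Sec. III – Product of Degraded (PD) channel:** We give a single-letter region for finite alphabets, first for one private message and then for $K$. The coding scheme is a standard form of superposition coding. The contribution is the converse.

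**Sec. IV – Parallel Gaussian (PG) channel:** We express the region through power splits, first for scalar subchannels and then for degraded vector subchannels.

**Sec. V – Fading Gaussian (FG) channel:** We obtain the ergodic capacity region for any fading distribution with finite second moments.

#### Paper Organization

Sec. I defines the models and Sec. II recalls a related converse and the results we build on. Secs. III, IV and V treat the PD, PG and FG channels. Sec. VI concludes the paper.

## I. Channel Model

Write $[K]=\{1,\dots,K\}$. The transmitter sends $(X_1,\dots,X_L)$ over $L$ memoryless subchannels without feedback, and receiver $k\in[K]$ observes $(Y_{k1},\dots,Y_{kL})$. Given the input, the subchannels act independently, and the outputs of subchannel $j$ depend only on $X_j$.

Each subchannel $j$ has a total order $\preceq_j$ on $[K]$ such that $Y_{kj}$ is a stochastically degraded version of $Y_{mj}$ whenever $k\preceq_j m$. We write $m^-$ for the receiver immediately below $m$ on the subchannel under discussion.

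We consider three models.

- **The PD channel:** All alphabets are finite.

- **The PG channel:** The outputs are
$$Y_{kj}=a_{kj}X_j+Z_{kj},\qquad Z_{kj}\sim\mathcal N(0,1),$$
and $\preceq_j$ sorts the receivers by $|a_{kj}|$, with ties broken by index. The vector of average input powers must lie in a compact convex set $\mathcal P\subset\mathbb R_+^L$ that is closed under decreasing a coordinate. This covers total and per-subchannel power constraints.

- **The FG channel:** The outputs are
$$Y_k(t)=A_k(t)X(t)+Z_k(t),\qquad Z_k(t)\sim\mathcal N(0,1).$$
The vectors $A(t)$ are i.i.d. with finite second moments, and all terminals know $A(t)$ at time $t$. The average power is at most $\bar P$. The order $\preceq_a$ sorts the receivers by $|a_k|$ when $A(t)=a$.

**Definition 1. Code and capacity region.** A code of length $n$ maps independent uniform messages $W_0,\dots,W_K$, of rates $R_0,\dots,R_K$, to an input sequence. Receiver $k$ decodes $(W_0,W_k)$. The capacity region $\mathcal C$ is the closure of the set of rate tuples for which the average error probability can be made to vanish as $n\to\infty$.

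**Lemma 1. Nested outputs.** Without loss of generality, $Y_{kj}$ is a function of $Y_{mj}$ whenever $k\preceq_j m$.

*Proof:* Error probabilities depend only on the marginal channel of each receiver, so every subchannel may be taken physically degraded. Now append to each output all weaker outputs of the same subchannel. These are obtained from it by independent processing. Hence neither $\mathcal C$ nor the mutual informations in the regions below change. ∎

**Definition 2. Layering.** A layering of subchannel $j$ consists of an input $X_j$, random variables $U_{1j},\dots,U_{Kj}$ and numbers $r_{1j},\dots,r_{Kj}\ge0$ such that:

- $U_{kj}$ is a function of $U_{mj}$ whenever $k\preceq_j m$;
- given $X_j$, the outputs are independent of $(U_{1j},\dots,U_{Kj})$;
- for every $m$,
$$r_{mj}\le I(U_{mj};Y_{mj}\mid U_{m^-j}), \tag{1}$$
where $U_{m^-j}$ is a constant if $m$ is the weakest receiver.

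**Lemma 2. Mixtures of layerings.** Suppose that a layering of one subchannel is given for each value of a random variable $\Theta$. Draw $\Theta$, use the corresponding layering, append $\Theta$ to each $U_m$, and average each $r_m$. The result is a layering, and its value of $I(U_m;Y_m)$ is at least the average of the given values.

*Proof:* We have $I(\Theta,U_m;Y_m)\ge I(U_m;Y_m\mid\Theta)$. This proves the last claim, and also (1) for the weakest receiver. For every other receiver, $\Theta$ is part of the conditioning in (1), so both sides are averaged. ∎

## II. Related Results

This section recalls the two-receiver region, a related converse and the tools used later.

• **Two-receiver PD channel:**

**Theorem 1. Capacity for two receivers and two subchannels [3], [4].** Let $2\preceq_1 1$ and $1\preceq_2 2$. The capacity region is the set of rate triples satisfying
$$\begin{aligned}
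R_0+R_1&\le I(X_1;Y_{11})+I(U_2;Y_{12}),\\
R_0+R_2&\le I(X_2;Y_{22})+I(U_1;Y_{21}),\\
R_0+R_1+R_2&\le I(X_1;Y_{11})+I(U_2;Y_{12})+I(X_2;Y_{22}\mid U_2),\\
R_0+R_1+R_2&\le I(X_2;Y_{22})+I(U_1;Y_{21})+I(X_1;Y_{11}\mid U_1)
\end{aligned}$$
for some $p(u_1,x_1)p(u_2,x_2)$.

We do not use this theorem, but we borrow from its converse the idea of conditioning on the outputs of other subchannels.

• **CCDP channel:** Fano's inequality leaves one negative term $-h(Y_m\mid W)$ for each receiver. In the "strong fading" converse of [1], the receivers are ordered and each is given the noisy copies of the state associated with its predecessors. These copies reduce to one sufficient statistic, and the conditional entropies telescope.

• **Conditional entropy power inequality [4, Ch. 2]:** If $Z\sim\mathcal N(0,N)$ is independent of $(U,Y)$, then
$$2^{2h(Y+Z\mid U)}\ge 2^{2h(Y\mid U)}+2\pi eN. \tag{2}$$

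• **Fisher information matrices [16]:** We order symmetric matrices in the positive semidefinite sense. Let $\mathbb E[XX^T]\le S$, and let $Z_N\sim\mathcal N(0,N)$, with $N>0$, be independent of $X$ and of all conditioning variables. Let $J(U,N)$ be the conditional Fisher information matrix of $X+Z_N$ given $U$, and put $\Sigma(U,N)=J(U,N)^{-1}-N$. With entropies in nats:

- (F1) $0\le\Sigma(U,N)\le S$.
- (F2) $\Sigma(U',N')\le\Sigma(U,N)$ if $N'\le N$ and $U$ is a function of $U'$.
- (F3) $h(X+Z_N\mid U)\ge\frac12\ln\det\big(2\pi e\,J(U,N)^{-1}\big)$.
- (F4) The gradient of $h(X+Z_N\mid U)$ with respect to $N$ is $\frac12J(U,N)$.

## III. The Product of Degraded Broadcast Channels

This section establishes the capacity region of the PD channel. We first treat one private message, where a single step of the recursion suffices, and then pass to $K$ private messages.

In the converses, each of the $nL$ subchannel uses is regarded as a separate *component* $c\in[C]$, where $C=nL$. We write $\mathbf X=(X_c)_c$, $\mathbf Y_m=(Y_{mc})_c$ and $W^k=(W_0,\dots,W_k)$.

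Call a random variable *external to $c$* if it is a function of the messages and of the outputs of components other than $c$. Let $T'$ be external to $c$ and let $T$ be a function of $T'$. Let $Y',Y''$ be outputs of component $c$, or constants. Given $X_c$, the pair $(Y',Y'')$ is independent of $(\mathbf X,T')$. The chain rule therefore gives
$$\begin{aligned}
I(\mathbf X;Y'\mid T,Y'')&=I(X_c;Y'\mid T,Y'')\\
&=I(T';Y'\mid T,Y'')+I(X_c;Y'\mid T',Y'').
\end{aligned} \tag{3}$$
In particular, more external side information can only decrease $I(X_c;Y'\mid T,Y'')$.

**Theorem 2. Capacity of the PD channel with one private message.** Let $R_2=\dots=R_K=0$, and let $B_{mj}$ be the weaker of $Y_{mj}$ and $Y_{1j}$. The capacity region is the closure of the set of pairs satisfying
$$\begin{aligned}
R_1&\le\sum_j I(X_j;Y_{1j}\mid U_j),\\
R_0&\le\sum_j\big[I(X_j;Y_{mj})-I(X_j;B_{mj}\mid U_j)\big],\qquad m\in[K],
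\end{aligned}$$
for some distributions $p(u_j,x_j)$.

*Proof:*

*Converse:* Let $V_c=(W_0,Y_{11},\dots,Y_{1,c-1})$. By Fano's inequality and (3), for some $\epsilon_n\to0$,
$$n(R_1-\epsilon_n)\le I(\mathbf X;\mathbf Y_1\mid W_0)=\sum_c I(X_c;Y_{1c}\mid V_c).$$
The same variables bound the dirt seen by every receiver:
$$I(\mathbf X;\mathbf Y_m\mid W_0)\ge\sum_c I(X_c;B_{mc}\mid W_0,B_{m1},\dots,B_{m,c-1})\ge\sum_c I(X_c;B_{mc}\mid V_c).$$
Moreover,
$$n(R_0-\epsilon_n)\le I(W_0;\mathbf Y_m)\le\sum_cI(X_c;Y_{mc})-I(\mathbf X;\mathbf Y_m\mid W_0).$$
The bounds follow with $U_j=(\tau,V_{(j,\tau)})$, where $\tau$ is a uniform time index.

*Achievability:* Use the scheme of Th. 3 below. Take $U_{mj}=U_j$ for $m\prec_j1$ and $U_{mj}=(U_j,X_j)$ otherwise. Take $r_{1j}=I(X_j;Y_{1j}\mid U_j)$, and let all other layer rates be zero. ∎

With several private messages, the genie must reveal outputs and messages in turn. The next lemma carries out this recursion.

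**Lemma 3. Nested genie recursion.** For any code there is a layering $(V_{mc},r_{mc})_{m\in[K]}$ of each component $c$, with input $X_c$, such that for all $\ell,m\in[K]$,
$$\sum_{k=1}^{\ell}\sum_c r_{kc}\ \ge\ \sum_{k=1}^{\ell} I(W_k;\mathbf Y_k\mid W^{k-1}), \tag{4}$$
$$I(W_0;\mathbf Y_m)+\sum_c\sum_{k\preceq_c m}r_{kc}\ \le\ \sum_c I(V_{mc};Y_{mc}). \tag{5}$$

*Proof:*

• *The genie.* Let $b(k,c)$ be the strongest of the receivers $1,\dots,k$ on component $c$, and put
$$G_{kc}=Y_{b(k,c),c},\qquad \mathbf G_k=(G_{kc})_c.$$
Let $\mathbf G_0$ be constant and let $\mathbf G_{K+1}=\mathbf G_K$. By Lem. 1, both $\mathbf G_{k-1}$ and $\mathbf Y_k$ are functions of $\mathbf G_k$.

The genie reveals $W_0$, then the entries of $\mathbf G_1$ one at a time, then $W_1$, then the entries of $\mathbf G_2$, and so on. For $0\le k\le K$, define
$$T_{kc}=\big(W^k,\ (G_{k+1,i})_{i<c},\ (G_{ki})_{i>c}\big).$$
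This variable is external to $c$, and $T_{k-1,c}$ is a function of $T_{kc}$. Just before $G_{kc}$ is revealed, the information disclosed so far is $(T_{k-1,c},G_{k-1,c})$.

For $k\in[K]$, define
$$\delta_{kc}=I(X_c;G_{kc}\mid T_{k-1,c},G_{k-1,c}),\qquad \rho_{kc}=I(T_{kc};G_{kc}\mid T_{k-1,c}).$$
By nestedness and (3),
$$\begin{aligned}
\delta_{kc}&=I(X_c;G_{kc}\mid T_{k-1,c})-I(X_c;G_{k-1,c}\mid T_{k-1,c}),\\
\rho_{kc}&=I(X_c;G_{kc}\mid T_{k-1,c})-I(X_c;G_{kc}\mid T_{kc}).
\end{aligned}$$
Their difference telescopes, so for $0\le\ell\le K$,
$$\sum_{k=1}^{\ell}\delta_{kc}=\sum_{k=1}^{\ell}\rho_{kc}+I(X_c;G_{\ell c}\mid T_{\ell c}). \tag{6}$$

• *The layering.* Credit each increment $\rho_{kc}$ to the receiver $b(k,c)$. That is, define
$$r_{mc}=\sum_{k:\,b(k,c)=m}\rho_{kc},\qquad \ell(m,c)=\big|\{k\in[K]:b(k,c)\preceq_c m\}\big|,\qquad V_{mc}=T_{\ell(m,c),c}.$$
The variables $V_{mc}$ are external to $c$ and are nested along $\preceq_c$.

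As $k$ grows, $b(k,c)$ can only move up in the order $\preceq_c$. Hence $b(k,c)=m$ exactly when $\ell(m^-,c)<k\le\ell(m,c)$, where $\ell(m^-,c)=0$ if $m$ is the weakest receiver. For these $k$ we have $G_{kc}=Y_{mc}$, and the chain rule gives
$$r_{mc}=I\big(V_{mc};Y_{mc}\mid T_{\ell(m^-,c),c}\big).$$
If $m$ has a predecessor, this is (1) with equality. Otherwise the conditioning $T_{0c}$ is a function of $V_{mc}$, so $r_{mc}\le I(V_{mc};Y_{mc})$. We have thus defined a layering. It also satisfies
$$\sum_{k\preceq_c m}r_{kc}=\sum_{k=1}^{\ell(m,c)}\rho_{kc}. \tag{7}$$

• *The private messages.* The chain rule over components and (3) give
$$\sum_c\delta_{kc}=I(\mathbf X;\mathbf G_k\mid W^{k-1})-I(\mathbf X;\mathbf G_{k-1}\mid W^{k-1})$$
and
$$\sum_c I(X_c;G_{\ell c}\mid T_{\ell c})\le\sum_c I\big(X_c;G_{\ell c}\mid W^\ell,(G_{\ell i})_{i<c}\big)=I(\mathbf X;\mathbf G_\ell\mid W^\ell).$$
Summing (6) over $c$ and using these two relations, we obtain
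$$\begin{aligned}
\sum_{k=1}^{\ell}\sum_c\rho_{kc}&\ge\sum_{k=1}^{\ell}\big[I(\mathbf X;\mathbf G_k\mid W^{k-1})-I(\mathbf X;\mathbf G_k\mid W^k)\big]\\
&=\sum_{k=1}^{\ell}I(W_k;\mathbf G_k\mid W^{k-1})\ \ge\ \sum_{k=1}^{\ell}I(W_k;\mathbf Y_k\mid W^{k-1}).
\end{aligned}$$
Since $b(k,c)\le k$, every increment on the left is credited to one of the receivers $1,\dots,\ell$. All increments are nonnegative, so (4) follows.

• *The common message.* Fix $m$, and let $D_{kc}$ be the weaker of $G_{kc}$ and $Y_{mc}$. Then $D_{0c}$ is constant, $D_{Kc}=Y_{mc}$, and $D_{k-1,c}$ is a function of $D_{kc}$. Expanding in the order used by the genie gives
$$\begin{aligned}
I(\mathbf X;\mathbf Y_m\mid W_0)&=\sum_{k=1}^K\sum_c I\big(X_c;D_{kc}\mid W_0,(D_{ki})_{i<c},(D_{k-1,i})_{i>c},D_{k-1,c}\big)\\
&\ge\sum_c\sum_{k=1}^K I(X_c;D_{kc}\mid T_{k-1,c},D_{k-1,c}).
\end{aligned} \tag{8}$$
The inequality follows from (3), because the external part of each conditioning is a function of $T_{k-1,c}$.

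Now fix $c$ and write $\ell=\ell(m,c)$. We have $D_{kc}=G_{kc}$ for $k\le\ell$ and $D_{kc}=Y_{mc}$ for $k>\ell$. The inner sum in the last line of (8) is therefore
$$\sum_{k=1}^{\ell}\delta_{kc}+I(X_c;Y_{mc}\mid T_{\ell c},G_{\ell c}).$$
This also holds for $\ell=K$, since then $G_{Kc}=Y_{mc}$ and the last term vanishes.

The output $G_{\ell c}$ is a function of $Y_{mc}$. By (6) and (7), the inner sum thus equals
$$\sum_{k\preceq_c m}r_{kc}+I(X_c;Y_{mc}\mid V_{mc}).$$
It follows that
$$\begin{aligned}
I(W_0;\mathbf Y_m)&=I(\mathbf X;\mathbf Y_m)-I(\mathbf X;\mathbf Y_m\mid W_0)\\
&\le\sum_c\Big[I(X_c;Y_{mc})-I(X_c;Y_{mc}\mid V_{mc})-\sum_{k\preceq_c m}r_{kc}\Big].
\end{aligned}$$
The first two terms in the bracket combine to $I(V_{mc};Y_{mc})$, which proves (5). ∎

**Theorem 3. Capacity of the $K$-receiver PD channel.** The capacity region is the set $\mathcal R$ of nonnegative tuples $(R_0,\dots,R_K)$ for which there are layerings of the $L$ subchannels satisfying, for every $m\in[K]$,
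$$R_m\le\sum_j r_{mj}, \tag{9}$$
$$R_0+\sum_j\sum_{k\preceq_j m}r_{kj}\le\sum_j I(U_{mj};Y_{mj}). \tag{10}$$
It suffices to take $|\mathcal U_{mj}|\le(|\mathcal X_j|+2K)^K$.

*Proof:* The cardinality bound is proved in App. A, and it implies that $\mathcal R$ is compact. By Lem. 2, $\mathcal R$ is convex. It is also closed under decreasing a coordinate. Hence a nonnegative tuple $R$ belongs to $\mathcal R$ as soon as
$$\sum_{k=0}^K\mu_kR_k\le\max_{R'\in\mathcal R}\sum_{k=0}^K\mu_kR'_k\qquad\text{for all }\mu_0,\dots,\mu_K\ge0. \tag{11}$$

*Converse:* Let $R$ be achievable and fix the weights. Relabel the receivers so that $\mu_1\ge\dots\ge\mu_K$, and put $\mu_{K+1}=0$.

Apply Lem. 3 to a code of length $n$. For each subchannel, use Lem. 2 to mix its $n$ layerings uniformly over time. By (5), the tuple
$$R'_0=\frac1n\min_m I(W_0;\mathbf Y_m),\qquad R'_k=\frac1n\sum_c r_{kc}\quad(k\in[K])$$
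belongs to $\mathcal R$. Fano's inequality and (4) give
$$R'_0\ge R_0-\epsilon_n,\qquad \sum_{k=1}^{\ell}R'_k\ge\sum_{k=1}^{\ell}(R_k-\epsilon_n)\quad(\ell\in[K]).$$
Multiply the first inequality by $\mu_0$ and the one for $\ell$ by $\mu_\ell-\mu_{\ell+1}\ge0$. Adding them yields
$$\sum_{k=0}^K\mu_kR'_k\ge\sum_{k=0}^K\mu_k(R_k-\epsilon_n).$$
Letting $n\to\infty$ proves (11).

*Achievability:* Reduce $R_0$ and the $r_{kj}$ by an arbitrarily small amount whenever they are positive. Split $W_k$ into parts $W_{kj}$ of rates $r_{kj}$.

Generate an independent superposition codebook for each subchannel $j$, from the weakest layer to the strongest. The codeword
$$u^n_{mj}\big(w_0,(w_{kj})_{k\preceq_j m}\big)$$
is drawn from $p(u_{mj}\mid u_{m^-j})$, conditionally on its parent codeword. The input codeword is drawn conditionally on the last layer. Every layer is thus indexed by $w_0$.

Receiver $m$ looks for a unique $w_0$ and unique $(w_{kj})_{k\preceq_j m,\,j\in[L]}$ whose codewords are jointly typical with its outputs. The transmitted tuple passes this test with probability tending to one. There are two kinds of competing tuple.

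- *The index $w_0$ is wrong.* Then all its codewords are independent of the outputs. By the packing lemma [4, Ch. 3] and (10), the probability that such a tuple passes vanishes.

- *The index $w_0$ is right.* Then on some subchannel $j$ there is a first wrong layer $i\preceq_j m$, and this layer has positive rate. The packing lemma applies on subchannel $j$ alone, because (1) and degradedness give
$$\sum_{i\preceq_j k\preceq_j m}r_{kj}<\sum_{i\preceq_j k\preceq_j m}I(U_{kj};Y_{mj}\mid U_{k^-j})=I(U_{mj};Y_{mj}\mid U_{i^-j}).$$

Receiver $m$ therefore recovers $W_0$ and all parts of $W_m$. ∎

**Remark 1. Sources of the argument.** The nested genie and its telescoping resemble those of [1]. Enhancing the receivers of lower weight is familiar from [17], [18]. Step (8) is the chain-rule argument behind Shearer-type inequalities [19], and sorting by weight is the greedy rule for polymatroids. Lem. 3 joins these ideas by using one set of increments $\rho_{kc}$ both to account for the private rates and to bound the dirt at all $K$ receivers.

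### Discussion

Lem. 3 does not preserve the individual private rates. It may move rate from a receiver to one with a smaller index. This is harmless once the receivers are sorted by weight, but it means that different supporting hyperplanes of $\mathcal C$ use different auxiliary variables.

The common rate is preserved at every receiver, whatever its position in that order. For this reason, no compatibility among the orders $\preceq_1,\dots,\preceq_L$ is needed.

## IV. The Parallel Gaussian Broadcast Channel

This section evaluates the region for Gaussian subchannels, starting with scalar inputs and then allowing vector inputs. Define
$$\Gamma(a;p,q)=\frac12\log\frac{1+a^2p}{1+a^2q}.$$

A *power split* of $P$ is a family $Q_m\in[0,P]$, $m\in[K]$, that is nonincreasing from the weakest receiver to the strongest and equals zero at the strongest. We put $Q_{m^-}=P$ when $m$ is the weakest. Layer $m$ then has power $Q_{m^-}-Q_m$.

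**Lemma 4. Gaussian layerings are extremal.** For every layering of a scalar Gaussian subchannel with $\mathbb E[X^2]\le P$, there is a power split of $P$ such that, for all $m$,
$$I(U_m;Y_m\mid U_{m^-})\le\Gamma(a_m;Q_{m^-},Q_m),\qquad I(U_m;Y_m)\le\Gamma(a_m;P,Q_m).$$

*Proof:* The argument is that of Bergmans [20] and is given in App. B. ∎

**Theorem 4. Capacity of the $K$-receiver PG channel.** The capacity region is the set of nonnegative tuples for which there are powers $(P_j)_j\in\mathcal P$, power splits $(Q_{mj})_m$ of each $P_j$, and rates $r_{mj}\ge0$ satisfying, for all $m$ and $j$,
$$\begin{aligned}
r_{mj}&\le\Gamma(a_{mj};Q_{m^-j},Q_{mj}),\\
R_m&\le\sum_j r_{mj},\\
R_0+\sum_j\sum_{k\preceq_j m}r_{kj}&\le\sum_j\Gamma(a_{mj};P_j,Q_{mj}).
\end{aligned} \tag{12}$$

*Proof:* Let $X_j$ be the sum of independent zero-mean Gaussian variables of variances $Q_{m^-j}-Q_{mj}$, and let $U_{mj}$ list those with index $k\preceq_j m$. This choice meets both bounds of Lem. 4 with equality. By Lem. 4, the region (12) is therefore exactly the region (9)–(10) taken over all layerings that meet the power constraint. It is convex by Lem. 2 and the convexity of $\mathcal P$. It is compact because its parameters range over a compact set.

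*Converse:* Lem. 3 uses only the chain rule and the finiteness of the mutual informations involved, which the power constraint guarantees. After mixing over time, the input powers are the average powers of the code. The converse of Th. 3 therefore applies unchanged.

*Achievability:* Use the scheme of Th. 3 with the Gaussian layering above, backing off the powers by an arbitrarily small amount. ∎

Now let $Y_{kj}=X_j+Z_{kj}$ be vectors, with $Z_{kj}\sim\mathcal N(0,N_{kj})$ and $N_{kj}\ge N_{mj}>0$ whenever $k\preceq_j m$. The average second-moment matrices of the inputs must lie in a compact convex set $\mathcal S$ that is closed under decreasing any one matrix within the positive semidefinite cone.

**Theorem 5. Capacity with degraded vector subchannels.** The capacity region is given by (12) with $(P_j)_j\in\mathcal S$, with positive semidefinite matrices $Q_{mj}$ ordered as in a power split, and with $\Gamma(a_{mj};p,q)$ replaced by
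$$\frac12\log\frac{\det(N_{mj}+p)}{\det(N_{mj}+q)}.$$

*Proof:* App. C proves the matrix form of Lem. 4. The proof of Th. 4 then applies word for word. ∎

### Discussion

For two Gaussian receivers, it is optimal to send an independent Gaussian common codeword and to decode it with the private signals treated as noise [9], [10]. This fails for three receivers.

Consider two subchannels, each with power constraint $3$, and squared gains
$$(a_{11}^2,a_{21}^2,a_{31}^2)=(5,1,0),\qquad(a_{12}^2,a_{22}^2,a_{32}^2)=(0,1,1).$$
Give all the power of subchannel 1 to the layer of receiver 2, with $r_{21}=1$. Give all the power of subchannel 2 to its lowest layer that reaches a receiver with nonzero gain, with private rate zero. The last constraint of (12) becomes $R_0+1\le2$ at receivers 1 and 2, and $R_0\le1$ at receiver 3. Hence
$$(R_0,R_1,R_2,R_3)=(1,0,1,0)\in\mathcal C.$$

Suppose instead that every receiver decodes a Gaussian common codeword first, with the Gaussian private signal treated as noise. Allow any covariance matrices and any time-sharing. Let $\alpha$ be the average private power on subchannel 1, and let $\beta$ be the time average of $\frac12\log(1+\text{private power on subchannel 2})$. Receivers 3, 1 and 2 respectively require
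$$R_0\le1-\beta,\qquad R_0\le\tfrac12\log\big(1+5(3-\alpha)\big),\qquad R_2\le\tfrac12\log(1+\alpha)+\beta,$$
by the Jensen and Hadamard inequalities. If $R_0=1$, then $\beta=0$ and $\alpha\le12/5$. Thus $R_2\le\frac12\log(17/5)<1$.

In the optimal scheme, receiver 2 learns $W_0$ from subchannel 2 and uses it as side information on subchannel 1, as in [21]. Receiver 1 decodes both messages from the same layer.

## V. The Fading Gaussian Broadcast Channel

Lem. 3 allows every component to have its own law and its own order. It therefore applies to a fading channel once the fading sequence is fixed.

**Theorem 6. Capacity of the $K$-receiver FG channel.** The capacity region is the closure of the set of nonnegative tuples for which there are measurable functions $P(a)$, $Q_m(a)$ and $r_m(a)\ge0$ such that $\mathbb E[P(A)]\le\bar P$, the family $(Q_m(a))_m$ is a power split of $P(a)$ for the order $\preceq_a$, and, for all $m$ and $a$,
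$$\begin{aligned}
r_m(a)&\le\Gamma\big(a_m;Q_{m^-}(a),Q_m(a)\big),\\
R_m&\le\mathbb E[r_m(A)],\\
R_0+\mathbb E\Big[\sum_{k\preceq_A m}r_k(A)\Big]&\le\mathbb E\big[\Gamma\big(A_m;P(A),Q_m(A)\big)\big].
\end{aligned}$$

*Proof:* See App. D. ∎

## VI. Conclusions

We determined the capacity region of the parallel broadcast channel with one common and $K$ private messages, for discrete, Gaussian and fading subchannels. Separate superposition codes on the subchannels suffice, provided that every layer is indexed by the common message and that this message is decoded jointly across subchannels.

The converse treats the private messages as the dirt of a carbon copy problem. A nested genie divides this dirt into increments, and the increments become the layer rates of a superposition code.

The proof uses two features of the model: each subchannel is degraded, and every receiver wants the common message. It does not settle the general multi-antenna channel with three or more receivers, or the case of messages intended for arbitrary subsets of receivers.

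## Appendix A: Proof of the Cardinality Bound in Th. 3

In Apps. A–C we fix one subchannel, drop its index, and number the receivers from weakest to strongest. The variable $U_0$ is a constant.

The constraints (1), (9) and (10) depend on the auxiliary variables only through $p(x)$ and the at most $2K$ entropies $H(Y_m\mid U_m)$ and $H(Y_{m+1}\mid U_m)$. Each of these quantities is an average over the values of $U_1$. By Carathéodory's theorem, we may keep at most $|\mathcal X|+2K$ values of $U_1$, with new probabilities and the same conditional laws, without changing any of the averages.

Within each retained value $u_1$, reduce $U_2$ in the same way, preserving $p(x\mid u_1)$ and the conditional averages of the later entropies. Repeating this through all layers gives $|\mathcal U_m|\le(|\mathcal X|+2K)^m$.

## Appendix B: Proof of Lem. 4

If $a_m=0$, set $Q_m=P$. Both sides of both bounds then vanish.

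Scale each remaining output to the form $Y_m=X+Z_m$, with noise variance $N_m=a_m^{-2}$. Define $Q_m$ by
$$h(Y_m\mid U_m)=\tfrac12\log 2\pi e(Q_m+N_m).$$
We have $Q_m\ge0$ because $h(Y_m\mid U_m)\ge h(Z_m)$. We claim that
$$h(Y_m\mid U_{m-1})\le\tfrac12\log2\pi e(Q_{m-1}+N_m). \tag{13}$$
For the weakest receiver with nonzero gain, $Q_{m-1}=P$, and (13) is the maximum entropy bound. For any later receiver, $Y_{m-1}$ is distributed as $Y_m$ plus independent Gaussian noise of variance $N_{m-1}-N_m$. Then (13) follows from (2).

Since $h(Y_m\mid U_m)\le h(Y_m\mid U_{m-1})$, inequality (13) gives $Q_m\le Q_{m-1}$. It also gives the first bound of the lemma. The second follows from $h(Y_m)\le\frac12\log2\pi e(P+N_m)$. Finally, replacing $Q_K$ by zero can only increase the right-hand sides.

## Appendix C: Proof of the Matrix Form of Lem. 4

We follow the interpolation argument of [16] and work in nats. Put $g(N)=\frac12\ln\det(2\pi eN)$ and $Q_0=P\ge\mathbb E[XX^T]$. We construct $Q_1,\dots,Q_K$ inductively, maintaining
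$$\Sigma(U_{m-1},N_m)\le Q_{m-1},\qquad h(Y_m\mid U_{m-1})\le g(Q_{m-1}+N_m). \tag{14}$$
For $m=1$, these follow from (F1) and the maximum entropy bound.

Assume (14) and let $\Sigma_m=\Sigma(U_m,N_m)$. By (F1) and (F2), $0\le\Sigma_m\le Q_{m-1}$. By (F3) and (14),
$$g(\Sigma_m+N_m)\le h(Y_m\mid U_m)\le g(Q_{m-1}+N_m).$$
By continuity, some $Q_m$ on the segment from $\Sigma_m$ to $Q_{m-1}$ satisfies
$$h(Y_m\mid U_m)=g(Q_m+N_m). \tag{15}$$

Let $m<K$. For $N_{m+1}\le N\le N_m$, (F2) gives $\Sigma(U_m,N)\le\Sigma_m\le Q_m$. Equivalently, $J(U_m,N)\ge(Q_m+N)^{-1}$. Integrating (F4) along the segment from $N_{m+1}$ to $N_m$ yields
$$h(Y_m\mid U_m)-h(Y_{m+1}\mid U_m)\ge g(Q_m+N_m)-g(Q_m+N_{m+1}).$$
Together with (15), this establishes (14) for $m+1$.

The two bounds of Lem. 4 now follow from (14), (15) and $h(Y_m)\le g(P+N_m)$. As before, $Q_K$ may be replaced by zero.

## Appendix D: Proof of Th. 6

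All expectations in the theorem are finite, since
$$\log\big(1+A_m^2P(A)\big)\le\log(1+A_m^2)+\log\big(1+P(A)\big).$$
The region is convex: mix two Gaussian layerings at each fading value by Lem. 2, and then apply Lem. 4. It therefore suffices to check the weighted sums (11) for the converse.

*Converse:* Sort the receivers by weight. Given the fading sequence $A^n$, the $n$ channel uses are independent degraded components, and the messages keep their distribution. Apply Lem. 3 for each value of $A^n$, and average (4) and (5) over $A^n$. Fano's inequality gives
$$I(W_0;\mathbf Y_m\mid A^n)\ge n(R_0-\epsilon_n),\qquad I(W_k;\mathbf Y_k\mid W^{k-1},A^n)\ge n(R_k-\epsilon_n).$$

Let $\tau$ be a uniform time index. Given $A(\tau)=a$, apply Lem. 2 with $\Theta=(\tau,A^n)$. This produces a layering of the Gaussian subchannel with gains $a$ and input power
$$P(a)=\mathbb E[X(\tau)^2\mid A(\tau)=a].$$
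Denote its rates by $r_m(a)$. Lem. 4 supplies the $Q_m(a)$, which are measurable because they are defined through conditional entropies.

Averaging over $a$ gives a tuple $R'$ in the stated region with $R'_0\ge R_0-\epsilon_n$ and $\sum_{k\le\ell}R'_k\ge\sum_{k\le\ell}(R_k-\epsilon_n)$ for all $\ell$. The weighted-sum argument of Th. 3 completes the converse.

*Achievability:* Let the $K!$ possible orders $\pi$ play the role of the subchannels. For each $\pi$, generate a superposition codebook with independent unit-variance Gaussian layers, all indexed by $w_0$, and with rates
$$r_{m\pi}=\mathbb E\big[r_m(A)\,\mathbf 1\{\preceq_A=\pi\}\big].$$
At time $t$, use only the codebook of the current order. Scale its layer $m$ by $\sqrt{Q_{m^-}(A(t))-Q_m(A(t))}$ and send the sum of the layers.

With $A(t)$ included in the outputs, the channel from the codeword symbols to each receiver is memoryless. Its mutual informations are the expectations of the corresponding $\Gamma$ terms. The two error events in the proof of Th. 3 are then controlled by the third and first constraints of Th. 6, respectively, and the second constraint gives the private rates.
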